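\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\id{\mathrm{id}}
\newcommand\Int{\operatorname{Int}}
\newcommand\D{\mathcal{D}}
\newcommand\Did{\mathcal{D}_{\id}}
\newcommand\St{\mathcal{S}(f)}
\newcommand\Sid{\mathcal{S}_{\id}(f)}
\newcommand\Spr{\mathcal{S}'}
\newcommand\Sg{\Sigma_f}
\newcommand\Orb{\mathcal{O}}
\newcommand\Of{\mathcal{O}_f(f)}
\newcommand\Ofs{\mathcal{O}_f(f,\Sg)}
\newcommand\hO{\widehat{\mathcal{O}}}
\newcommand\A{\mathcal{A}}
\newcommand\tN{\widetilde{N}}
\newcommand\tf{\tilde{f}}
\newcommand\tH{\tilde{h}}
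\newcommand\RP{\R P^2}
\newcommand\Mo{\textup{M\"o}}
\newcommand\Kl{\mathbb{K}}

\title[Stabilizers and orbits via the universal covering]{Stabilizers and orbits of Morse maps on surfaces \\ via the universal covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a Morse map from a compact surface to the line or the circle. S.~Maksymenko found the homotopy type of the identity component of the stabilizer of $f$ in the diffeomorphism group, and the homotopy groups of the orbit of $f$. We give a short proof of these results. It rests on one observation: if the local extrema are deleted, then in the universal covering of the remaining surface the level-sets of $f$ contain no cycles.

Two clauses of the original statement, both concerning non-orientable surfaces, turn out to be false. We prove them in corrected form.
\end{abstract}

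\maketitle

\section{Introduction}

The homotopy theory of stabilizers and orbits of functions on surfaces goes back to S.~Maksymenko's paper~\cite{M06}. Its main theorems underlie many later computations, see \cite{M20,Survey,KM}. Here we prove those theorems again, using only classical facts about diffeomorphism groups of surfaces.

Let $M$ be a smooth compact connected surface, possibly non-orientable and possibly with boundary, and let $P$ be $\R$ or $S^1=\R/\Z$.

\begin{defn}
A smooth map $f:M\to P$ is \emph{Morse} if it is locally constant on $\partial M$ and its critical points are non-degenerate and lie in $\Int M$. It is \emph{simple} if no connected component of a level-set contains two critical points, and \emph{generic} if no level-set does.
\end{defn}

Fix a Morse map $f$. Let $\Sg$ be its critical set and $c_i$ the number of its critical points of index $i$. Points of index $1$ are called \emph{saddles}. The diffeomorphism group $\D(M)$ acts on $C^\infty(M,P)$ by $h\cdot g=g\circ h^{-1}$. We write $\St$ for the stabilizer of $f$, $\Orb(f)$ for its orbit, and $\Orb(f,\Sg)$ for its orbit under the subgroup $\D(M,\Sg)=\{h\mid h(\Sg)=\Sg\}$, which contains $\St$. All these spaces carry $C^\infty$ topologies. The path-components of $\id_M$ and of $f$ are denoted by $\Did(M)$, $\Did(M,\Sg)$, $\Of$ and $\Ofs$. Finally, $T^k$ is the $k$-torus, $I=[0,1]$, $\Mo$ is the M\"obius band and $\Kl$ is the Klein bottle.

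The next three theorems correspond to Theorems 1.3, 1.5 and 1.9 of \cite{M06}. We indicate the idea of the proof after each.

\begin{thm}\label{th:stab}
Let $\Sid$ be the group of diffeomorphisms joined to $\id_M$ by a continuous isotopy through elements of $\St$. If $c_1\geq1$ or $M$ is non-orientable, then $\Sid$ is contractible in the $C^\infty$ topology. In the remaining cases it has the homotopy type of $S^1$.
\end{thm}

In particular, $\Sid$ is the identity path-component of $\St$.

Let $N$ be $M$ with the local extrema of $f$ deleted, and let $\tN$ be its universal covering. A closed level curve in $\tN$ would bound a disk, and this disk would contain an extremum. So there are no such curves. Hence a diffeomorphism of $\tN$ that preserves each trajectory of the Hamiltonian flow of $f$ moves every regular point for a \emph{uniquely determined} time. These time functions form a convex set.

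\begin{thm}\label{th:orb}
Suppose that $c_1\geq1$.

{\rm(1)} The space $\Ofs$ is contractible.

{\rm(2)} The space $\Of$ has a regular covering $\hO$, with a finite group $G$ of deck transformations, which is homotopy equivalent to $\Did(M)\times T^k$ for some $k\geq0$. Consequently $\pi_2\Of=0$, $\pi_i\Of\cong\pi_iM$ for $i\geq3$, and there is an exact sequence
\begin{equation}\label{eq:main}
1\to\pi_1\Did(M)\oplus\Z^k\to\pi_1\Of\to G\to1 .
\end{equation}
If $M$ is orientable, then $G$ acts faithfully on the Kronrod--Reeb graph of $f$. Put
\[
\bar k=\begin{cases}
c_1-1, & M=S^2,\ \RP,\ D^2,\ S^1\times I,\ \Mo,\ T^2,\\
c_1+\chi(M)=c_0+c_2, & \text{for all other } M.
\end{cases}
\]
Then $k\leq\bar k$, with equality whenever $f$ is simple and $M\neq\Kl$.

{\rm(3)} Let $f$ be generic. Then $\hO$ has the homotopy type listed in Table~\ref{tb:generic}. If $M$ is orientable, then $G$ is trivial, so $\Of=\hO$ and $\pi_1\Of$ is abelian. If $M$ is non-orientable, then $G$ is a direct sum of copies of $\Z_2$.
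\end{thm}

\begin{table}[ht]
\caption{}\label{tb:generic}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$M$ & $S^2$, $\RP$ & $D^2$, $S^1\times I$, $\Mo$ & $T^2$ & $\Kl$ & $\chi(M)<0$\\ \hline
$\hO$ & $SO(3)\times T^{c_1-1}$ & $T^{c_1}$ & $T^{c_1+1}$ & $T^{k+1}$ & $T^{c_0+c_2}$\\ \hline
\end{tabular}
\end{table}

\begin{rem}\label{rem:corr}
This contains every assertion of \cite[Theorem 1.5]{M06} except two, which are false.

First, it is asserted there that for generic $f$ the group $G$ is trivial and $\pi_1\Of$ is abelian on non-orientable surfaces as well. Example~\ref{ex:nonor} gives, on \emph{every} non-orientable surface, a generic $f$ with non-abelian $\pi_1\Of$.

Second, $k=c_1-1$ is asserted for simple maps on $\RP$ with any number $b$ of holes. For $b\geq3$ the correct value, by (2), is the smaller number $c_1+1-b$.
\end{rem}

The critical levels in $\tN$ are forests, and an automorphism of a forest that fixes the vertices preserves every edge. It follows that $h\in\St$ lies in $\Sid$ as soon as it preserves the homotopy classes of paths in $N$ between saddles (Theorem~\ref{th:crit}). This criterion gives (1) at once. It also shows that Dehn twists along level curves generate a free abelian subgroup of finite index in $\pi_0\St$. The covering $\hO$ is obtained by labelling the separatrices, and the factor $\Did(M)$ is split off by recording the direction of one of them.

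\begin{thm}\label{th:nosaddle}
Suppose that $c_1=0$. Then, up to a diffeomorphism of $M$, we have $f=p\circ f_0$, where $f_0$ is one of the maps in Table~\ref{tb:nosaddle} and $p$ is an affine covering map onto $P$. The same table gives the homotopy types of $\Of$ and $\Ofs$. In it, $\Kl$ is the quotient of $T^2$ by $(x,y)\sim(x+\frac12,-y)$.
\end{thm}

\begin{table}[ht]
\caption{}\label{tb:nosaddle}
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|l|l|c|c|}\hline
Type & \multicolumn{2}{c|}{$f_0$} & $\Of$ & $\Ofs$\\ \hline
(A) & $S^2\to\R$ & $(x,y,z)\mapsto z$ & $S^2$ & point\\
(B) & $D^2\to\R$ & $(x,y)\mapsto x^2+y^2$ & point & point\\
(C) & $S^1\times I\to\R$ & $(x,y)\mapsto y$ & point & point\\
(D) & $T^2\to S^1$ & $(x,y)\mapsto x$ & $S^1$ & $S^1$\\
(E) & $\Kl\to S^1$ & $(x,y)\mapsto 2x$ & $S^1$ & $S^1$\\ \hline
\end{tabular}
\end{table}

Here the time functions allow us to replace diffeomorphisms by isometries.

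Let us compare this with earlier work. The proof in \cite{M06} combines the Nash--Moser theorem, the general theory of shifts along flows \cite{M03}, an extension of that theory to non-orientable surfaces, a case analysis of diffeomorphisms preserving an embedded graph, and a reduction of Kronrod--Reeb graphs to minimal ones. The later account in \cite[\S1]{M20} refers back to it and to further papers on shifts. The survey \cite{Survey} adds an explicit torus in the orbit of a generic map. For real-valued functions on orientable surfaces, E.~Kudryavtseva \cite{K11,K13} described orbits by finite quotients of tori, using her theory of framed Morse functions. Our formulation of (2) follows hers.

We use no result of these papers, but we do borrow ideas. Shifts, the convex set $\A$ below, odd functions on the orientation covering and twists along level curves come from \cite{M03,M06}. Closed trajectories around a single center are unwound in a universal covering in \cite{M09}. The rescaling in Lemma~\ref{lm:local} is familiar, see \cite[Lemma 36]{M03} and \cite[\S2.2]{MV}. Lefschetz numbers are used to count invariant cells in \cite{M10,KrM}, as they are in Lemma~\ref{lm:lef}. The Appendix is an instance of Moser's path method \cite{Moser}; compare the fibration theorems in \cite{Cerf}. The main simplification is the use of the one covering $\tN$ for the whole surface, together with the criterion that it yields.

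Section~\ref{s:fib} lists what we need about diffeomorphism groups. Sections \ref{s:cover}--\ref{s:stab} treat the stabilizer, and Sections \ref{s:twist} and \ref{s:orb} the orbits. Maps without saddles are dealt with in Section~\ref{s:nosaddle}. The Appendix constructs local sections of the action.

\section{Fibrations over the orbits}\label{s:fib}

The groups $\D(M)$, and $\D(M,X)$ for finite $X\subset\Int M$, are metrizable Fr\'echet manifolds, hence ANRs. Open subsets and retracts of ANRs are ANRs, and for metrizable spaces being an ANR is a local property. An ANR is locally path-connected and has the homotopy type of a CW-complex. See \cite{Palais} for these facts. The next theorem is proved in the Appendix, independently of the rest of the paper.

\begin{thm}\label{th:fib}
The maps $\D(M)\to\Orb(f)$ and $\D(M,\Sg)\to\Orb(f,\Sg)$ given by $h\mapsto f\circ h^{-1}$ are locally trivial principal $\St$-bundles. The stabilizer and both orbits are ANRs.
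\end{thm}

Thus all weak homotopy equivalences below are homotopy equivalences.

If $\chi(M)\geq0$, give $M$ its standard round or flat metric and let $L$ be the identity component of its isometry group. So $L=SO(3)$ for $S^2$ and $\RP$, $L=T^2$ for $T^2$, and $L=S^1$ for $D^2$, $S^1\times I$, $\Mo$ and $\Kl$. If $\chi(M)<0$, put $L=\{\id_M\}$.

\begin{thm}[\cite{Smale,EE,ES,Gramain}]\label{th:L}
The inclusion $L\subset\Did(M)$ is a homotopy equivalence.
\end{thm}

We recall how marked points are added.

\begin{lem}\label{lm:marked}
If $X$ consists of the two poles of $S^2$ or of the center of $D^2$, then the inclusion of the rotation group $SO(2)\subset\Did(M,X)$ is a homotopy equivalence. If $\chi(M\setminus X)<0$, then $\Did(M,X)$ is contractible.
\end{lem}

\begin{proof}
Evaluation at a new point $x$ is a fibration $\Did(M,X)\to\Int M\setminus X$, and the identity component of its fibre is $\Did(M,X\cup\{x\})$. For the first point of $S^2$ or $\RP$, comparison with $SO(3)\to M$ shows that this component is equivalent to $SO(2)$. If the base is an open disk, a new point does not change the homotopy type. This gives the first claim.

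It also shows that whenever $\chi(M\setminus X)=0$, the group $\Did(M,X)$ is equivalent to a circle or a torus of isometries. In each case its fundamental group injects into that of the aspherical base, so the next point makes the group contractible. Once the group is contractible and the base is aspherical, further points keep them so.
\end{proof}

\section{Level-sets in the universal covering}\label{s:cover}

\subsection*{Cylinders}
Let $N$ be $M$ without the critical points of index $0$ and $2$. Let $K$ be the union of those components of level-sets that contain saddles. It is a finite graph whose vertices are the saddles. At each saddle, four \emph{half-edges} of $K$ separate four \emph{sectors}. All other components of level-sets in $N$ are circles, and they are the fibres of a circle bundle $N\setminus K\to J$ over a one-dimensional manifold.

Suppose that $c_1\geq1$. Then each component of $N\setminus K$ is the product of a circle and an interval, with $f$ a function of the second coordinate having non-zero derivative. We call these components \emph{cylinders}. They correspond to the edges of the Kronrod--Reeb graph, that is, of the space of components of level-sets. Each end of a cylinder is an extremum or a boundary circle, or else runs along a closed edge path of $K$. As $M$ is connected, at least one end is of the last kind, so \emph{every cylinder contains a sector}. A cylinder is \emph{internal} if both of its ends run along $K$.

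\subsection*{The covering}
Let $c_1$ be arbitrary again. Let $\tN$ be the universal covering of $N$, with a fixed orientation, and let $\tf:\tN\to\R$ be a lift of $f$. If $\tH$ is a lift of $h\in\St$ to $\tN$, then $\tf\circ\tH-\tf$ is constant.

\begin{lem}\label{lm:forest}
No level-set of $\tf$ contains a simple closed curve.
\end{lem}

\begin{proof}
Such a curve bounds a compact disk, because $\tN$ is simply connected. Being constant on the boundary of this disk, $\tf$ has a local extremum in its interior. But all critical points of $\tf$ are saddles.
\end{proof}

\subsection*{The flow}
Around each $z\in\Sg$ choose a chart in which $f-f(z)$ is a quadratic form. Choose an area density on $M$ equal to $|dx\,dy|$ in these charts. A local orientation turns it into an area form $\omega$ and defines the Hamiltonian field $F$ by $\omega(F,\cdot)=df$. The flow $\Phi$ of $F$ preserves area. Its non-constant trajectories are the components of the sets $f^{-1}(c)\setminus\Sg$. Reversing the orientation replaces $F$ by $-F$.

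A \emph{twisted function} $\alpha$ is a smooth real function of a point of $M$ and a local orientation at that point, which changes sign with the orientation. Equivalently, it is an odd function on the orientation double covering. The two signs cancel in the derivative $F\alpha$ and in the \emph{shift}
\[
\Phi_\alpha(x)=\Phi(x,\alpha(x)),
\]
so both are well defined on $M$. Put
\[
\A=\{\text{twisted functions }\alpha\mid 1+F\alpha>0\},
\]
with the $C^\infty$ topology. This is a convex set containing $0$.

On the oriented surface $\tN$, the field $F$ and the function $\alpha$ become an ordinary vector field and an ordinary function. We denote them by the same letters. By Lemma~\ref{lm:forest}, \emph{no non-constant trajectory in $\tN$ is periodic}.

\section{Shift functions}\label{s:shift}

\begin{lem}\label{lm:jac}
The Jacobian of $\Phi_\alpha$ equals $1+F\alpha$. If $\alpha\in\A$, then $t\mapsto\Phi_{t\alpha}$, $t\in I$, is a path in $\St$ from $\id_M$ to $\Phi_\alpha$.
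\end{lem}

\begin{proof}
With $c=\alpha(x)$ we have $d\Phi_\alpha(x)=d\Phi_c(x)\circ(\id+F\otimes d\alpha)$. Since $\Phi_c$ preserves area, the formula follows. So for $\alpha\in\A$ the map $\Phi_\alpha$ is a local diffeomorphism preserving $\partial M$, hence a covering of $M$. It is homotopic to the identity, so it has one sheet. It clearly preserves $f$, and the same applies to $t\alpha\in\A$.
\end{proof}

\begin{lem}\label{lm:local}
Let $q$ be a non-degenerate quadratic form on $\R^2$, and let $\Phi$ be the linear flow of $F=(q_y,-q_x)$. Let $h$ be a smooth embedding into $\R^2$ of a closed disk centered at $0$, such that $h(0)=0$, $q\circ h=q$, and $dh(0)=\Phi_c$ for some $c\in\R$. Then $h=\Phi_\beta$ for a smooth function $\beta$ depending continuously on $(h,c)$.
\end{lem}

\begin{proof}
The embeddings $h_t(w)=h(tw)/t$ preserve $q$ and form a smooth family on $0\leq t\leq1$, with $h_0=\Phi_c$. So the field $(dh_t)^{-1}\partial_th_t=(U_t,V_t)$ satisfies $U_tq_x+V_tq_y=0$. Since $q_x,q_y$ are linear coordinates, $U_t$ vanishes on the line $q_y=0$. Hadamard's integral formula gives $U_t=a_tq_y$ with $a_t$ smooth, and then $(U_t,V_t)=a_tF$.

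Let $j_t$ be the Jacobian of $h_t$. From $h_t^*dq=dq$ and $h_t^*\omega=j_t\omega$ we get $dh_t(F)=j_t\,F\circ h_t$. Hence $\partial_th_t=a_tj_t\,F\circ h_t$, and we can take $\beta=c+\int_0^1a_tj_t\,dt$.
\end{proof}

Call a lift $\tH:\tN\to\tN$ of $h\in\St$ \emph{admissible} if it commutes with deck transformations, preserves orientation, and maps each trajectory of $F$ to itself. Lifts are topologized by $C^\infty$ convergence on compact sets.

\begin{prop}\label{pr:shift}
If $\tH$ is an admissible lift of $h\in\St$, then there is a unique $\alpha\in\A$ such that $\tH=\Phi_\alpha$ on $\tN$. It depends continuously on $(h,\tH)$, and $h=\Phi_\alpha$ on $M$.
\end{prop}

\begin{proof}
If $x\in\tN$ is not a saddle, then by Lemma~\ref{lm:forest} there is exactly one number $\alpha(x)$ with $\tH(x)=\Phi(x,\alpha(x))$. Given such a point $x_0$, put $c=\alpha(x_0)$ and take flow-box coordinates $(\tf,u)$ at $x_0$ with $F=\partial/\partial u$. The map $\Phi_{-c}\circ\tH$ fixes $x_0$ and preserves $\tf$, so near $x_0$
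\[
\alpha=c+u\circ\Phi_{-c}\circ\tH-u .
\]
This formula, with the same $c$, holds for all admissible lifts close to $\tH$. Thus away from the saddles $\alpha$ is smooth and depends continuously on $\tH$.

A deck transformation commutes with $\tH$ and takes $F$ to $\pm F$ according to its effect on orientation. By uniqueness it multiplies $\alpha$ by the same sign. Therefore $\alpha$ is a twisted function on $M\setminus\Sg$.

Let $z\in\Sg$. If $z$ is a saddle, then $h$ fixes $z$ and its four half-edges, since in $\tN$ these lie on four different trajectories. So $dh(z)$ is a hyperbolic rotation with positive eigenvalues. If $z$ is an extremum, then $h$ preserves the small level circles around $z$ and the local orientation, so $dh(z)$ is a rotation. In both cases $dh(z)=\Phi_c$ in the chart at $z$, and $c$ can be chosen locally as a continuous function of $h$. By Lemma~\ref{lm:local}, $h=\Phi_\beta$ near $z$.

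Near a lifted saddle, $\tH$ and $\Phi_\beta$ are lifts of $h$ with a common fixed point. So they coincide, and $\alpha=\beta$. Near an extremum, $\alpha-\beta$ is an integer multiple of the period of the linear flow. Being continuous, it is constant on a punctured disk and locally constant in $(h,\tH)$. In both cases $\alpha$ extends smoothly over $z$, and the extension is continuous in $(h,\tH)$.

Finally, $1+F\alpha$ is positive on $N$, being the Jacobian of $\tH$, and it equals $1$ on $\Sg$.
\end{proof}

\section{Proof of Theorem~\ref{th:stab} for maps with saddles}\label{s:stab}

In Sections \ref{s:stab}--\ref{s:orb} we assume that $c_1\geq1$.

\begin{thm}\label{th:crit}
For $h\in\St$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] $h=\Phi_\alpha$ for some $\alpha\in\A$;
\item[(b)] $h\in\Sid$;
\item[(c)] $h\in\Did(M,\Sg)$;
\item[(d)] $h$ fixes the saddles, and every path $a$ in $N$ whose ends are saddles is homotopic in $N$ to $h\circ a$ with the ends fixed.
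\end{itemize}
Moreover, $\alpha\mapsto\Phi_\alpha$ is a homeomorphism of $\A$ onto $\Sid$.
\end{thm}

\begin{proof}
By Lemma~\ref{lm:jac}, (a) implies (b) and (c). Each of (b) and (c) provides an isotopy from $\id_M$ to $h$ fixing $\Sg$ pointwise, and so implies (d).

Assume (d). Then the lift $\tH$ that fixes one saddle of $\tN$ fixes all of them, and hence preserves $\tf$. We check that it is admissible. Its commutator with a deck transformation is a deck transformation with a fixed point, so it is the identity. The preimage $\widetilde K$ of $K$ is a forest by Lemma~\ref{lm:forest}, and $\tH$ fixes its vertices. So $\tH$ preserves every edge, hence every sector and the orientation. Each component of $\tN\setminus\widetilde K$ covers a cylinder. It therefore contains a sector and is preserved by $\tH$. Within such a component, different trajectories have different values of $\tf$, so each is preserved. Thus $\tH$ is admissible, and Proposition~\ref{pr:shift} gives (a).

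The lift fixing the saddles is unique and depends continuously on $h$. If $h=\Phi_\alpha$, it is the shift by $\alpha$ on $\tN$. By Proposition~\ref{pr:shift}, $\alpha$ is therefore determined by $h$ and is continuous in $h$.
\end{proof}

Since $\A$ is convex, Theorem~\ref{th:stab} follows when $c_1\geq1$.

\section{The group $\pi_0\Delta$}\label{s:twist}

The group $\St$ permutes the $4c_1$ half-edges of $K$. Let $\Delta$ be the kernel of this action. It is an open normal subgroup of finite index, and it contains $\Sid$.

Let $C_1,\dots,C_l$ be the internal cylinders and $\gamma_i\subset C_i$ level circles. Let $\tau_i\in\Delta$ be a Dehn twist about $\gamma_i$ which is supported in $C_i$ and rotates each level circle there. These twists commute. For $m\in\Z^l$ put $\tau^m=\tau_1^{m_1}\cdots\tau_l^{m_l}$.

\begin{prop}\label{pr:twist}
The map $m\mapsto\tau^m$ induces an isomorphism $\Z^l\to\pi_0\Delta=\Delta/\Sid$.
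\end{prop}

\begin{proof}
In each $C_i$ choose an arc $a_i$ crossing it from a saddle at one end to a saddle at the other. The non-internal cylinders deform onto $K$, and each $C_i\setminus a_i$ is an open $2$-cell. So every path in $N$ between saddles is homotopic to an edge path of the graph $K\cup a_1\cup\dots\cup a_l$. Hence it suffices to test condition (d) on the edges of this graph.

Let $h\in\Delta$. It preserves each edge of $K$ with its direction. It also preserves each sector, and hence each cylinder. Cutting $M$ along $K$ turns $C_i$ into a closed annulus, in which $a_i$ and $h(a_i)$ have the same ends. So $h(a_i)$ is homotopic to $\tau_i^{m_i}(a_i)$ for some $m_i$. Then $\tau^{-m}h$ satisfies (d) and belongs to $\Sid$.

If $\tau^m$ itself satisfies (d), then each $\gamma_i^{m_i}$ is null-homotopic in $N$. Since $\gamma_i$ is not covered by a closed trajectory in $\tN$, we get $m_i=0$.
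\end{proof}

Put $\Delta'=\Delta\cap\Did(M)$. Then $\pi_0\Delta'$ is the kernel of the homomorphism $\Z^l\to\pi_0\D(M)$. So $\pi_0\Delta'\cong\Z^k$ for some $k$, which we now compute.

Call a two-sided simple closed curve in $\Int M$ \emph{essential} if it does not cut off from $M$ a disk, an annulus or a M\"obius band. We use the following classical facts.
\begin{itemize}
\item A twist about an inessential curve is trivial in $\pi_0\D(M)$. Two disjoint isotopic essential curves bound an annulus, so their twists agree up to inversion \cite{Epstein}.
\item If $M\neq\Kl$, then the twists about $r$ disjoint, pairwise non-isotopic essential curves generate a free abelian subgroup of rank $r$ in $\pi_0\D(M)$. See \cite{PR,Stukow} and \cite[Proposition 3.5]{Sz}. (There the boundary is fixed and the boundary twists are further independent generators. Letting the boundary move kills exactly the subgroup they generate.)
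\item The group $\pi_0\D(\Kl)$ is finite \cite{Lickorish}.
\end{itemize}

\begin{prop}\label{pr:rank}
We have $k\leq\bar k$. Equality holds if $f$ is simple and $M\neq\Kl$.
\end{prop}

\begin{proof}
The curves $\gamma_1,\dots,\gamma_l$ cut $M$ into \emph{blocks}, one for each component of $K$. Let $v$ be their number. Then $v\leq c_1$, with equality for simple $f$. A block with $s$ saddles has Euler characteristic at least $-s$: its component of $K$ has $s$ vertices and $2s$ edges, and the rest of the block consists of annuli and disks.

If $M=\Kl$, then $k=l$. The graph dual to the decomposition into blocks has first Betti number $l-v+1\leq b_1(\Kl)=1$. So $k\leq v\leq c_1=\bar k$.

Let $M\neq\Kl$. Among the $\gamma_i$ choose a maximal family of pairwise non-isotopic essential curves, say $r$ of them. By the facts above, $k=l-r$. The chosen curves cut $M$ into pieces $M_1,\dots,M_n$. Each of the other $l-r$ curves is inessential or parallel to a chosen one. So it cuts off from its piece a disk, an annulus or a M\"obius band, which we call its \emph{small side} (if both sides qualify, pick one). In particular each of these curves separates its piece, whence $v=n+(l-r)$ and
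\begin{equation}\label{eq:k}
k=v-n .
\end{equation}
If $\chi(M)\geq0$, then $n=1$: either $r=0$, or $M=T^2$ is cut along one non-separating curve. So \eqref{eq:k} proves the proposition in this case.

Let $\chi(M)<0$. The blocks in $M_j$ are the vertices of a tree whose edges are the unchosen curves in $M_j$. Direct each edge away from its small side and take a sink. This is a block, with $s_j$ saddles say, from which $M_j$ is obtained by attaching small sides. Hence $\chi(M_j)\geq-s_j$, and
\[
c_1-v\ \geq\ \sum_j(s_j-1)\ \geq\ -\chi(M)-n .
\]
By \eqref{eq:k} this says that $k\leq c_1+\chi(M)$.

The choice of the family also ensures that $\chi(M_j)<0$ for all $j$. If $f$ is simple, then $s_j=1$, so $\chi(M_j)=-1$. Thus $n=-\chi(M)$ and $k=c_1+\chi(M)$.
\end{proof}

\section{Proof of Theorem~\ref{th:orb}}\label{s:orb}

\subsection*{Statement (1)}
By Theorem~\ref{th:crit}, the fibre $\St\cap\Did(M,\Sg)$ of the bundle $\Did(M,\Sg)\to\Ofs$ is contractible. The total space is contractible by Lemma~\ref{lm:marked}, because
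\[
\chi(M\setminus\Sg)=(c_0-c_1+c_2)-(c_0+c_1+c_2)=-2c_1<0 .
\]
Hence so is the base. \qed

\subsection*{Statement (2)}
Put
\[
\Spr=\St\cap\Did(M),\qquad G=\Spr/\Delta',\qquad \hO=\Did(M)/\Delta' .
\]
The group $G$ acts faithfully on the half-edges of $K$, so it is finite. By Theorem~\ref{th:fib}, $\hO$ is a regular covering of $\Of=\Did(M)/\Spr$ with group $G$, and $\Did(M)\to\hO$ is a principal $\Delta'$-bundle. The components of $\Delta'$ are contractible. So the map $L\to\hO$ induces isomorphisms on $\pi_i$ for $i\geq2$, and there is an exact sequence
\[
1\to\pi_1L\to\pi_1\hO\xrightarrow{\ \partial\ }\Z^k\to1 .
\]
Since $T^k$ is a $K(\Z^k,1)$, some map $\psi:\hO\to T^k$ induces $\partial$. We will construct a map $\rho:\hO\to L$ whose composition with $L\to\hO$ is a homeomorphism. Then $(\rho,\psi):\hO\to L\times T^k$ is an isomorphism on all homotopy groups, hence a homotopy equivalence.

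The group $\Did(M)$ acts on the space of triples consisting of a point of $M$, a tangent ray at it and a local orientation. Let $e$ be a triple formed by a saddle, the direction of one of its half-edges and either orientation. Let $E$ be the component of $e$ in this space. As $\Delta'$ fixes $e$, the formula $h\Delta'\mapsto h(e)$ defines an $L$-equivariant map $\hO\to E$. It remains to compose it with an $L$-equivariant map $E\to L$.

For $\chi(M)<0$ there is nothing to do. Otherwise note that $E$ is the unit tangent bundle of a component $M^+$ of the orientation covering of $M$.
\begin{itemize}
\item If $M^+=S^2$, then $L=SO(3)$ acts simply transitively on $E$, so $E\cong L$.
\item If $M^+=D^2$, take the angle of the tangent ray.
\item If $M^+$ is $S^1\times I$ or $T^2$, then $L$ is the group of translations along one or both circle factors. Take the corresponding coordinates of the point.
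\end{itemize}

Thus $\hO\simeq L\times T^k$. This gives \eqref{eq:main}. It also gives the higher homotopy groups, since in every case $\pi_2L=0$ and $\pi_iL\cong\pi_iM$ for $i\geq3$. The claims about $k$ are Proposition~\ref{pr:rank}. The group $\Delta'$ acts trivially on the Kronrod--Reeb graph, so $G$ acts on it, and the next lemma completes the proof of (2).

\begin{lem}\label{lm:lef}
If $M$ is orientable and $h\in\Spr$ preserves every cylinder, then $h\in\Delta'$.
\end{lem}

\begin{proof}
Let $K_0\subset f^{-1}(c)$ be a component of $K$, and let $R$ be the component of $f^{-1}[c-\varepsilon,c+\varepsilon]$ containing it, for small $\varepsilon$. Then $h$ preserves $R$ and each of its boundary circles. Coning off these circles gives a closed oriented surface $X$, with a cell structure whose $1$-skeleton is $K_0$. The map $h$ extends to a homeomorphism of $X$ preserving each $2$-cell and its orientation.

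Intersection numbers of cycles in $R$ can be computed in $M$, where $h$ is homotopic to the identity. So $(h_*a-a)\cdot b=0$ for all $a,b\in H_1R$. The group $H_1R$ maps onto $H_1X$, where the intersection form is non-degenerate. Hence $h$ acts trivially on $H_*X$, and its Lefschetz number is $\chi(X)$.

Direct the edges of $K_0$ by $F$. These directions are respected by $h$. By the Hopf trace formula, $h$ therefore moves as many vertices as edges. But each moved vertex is the origin of two edges, and both are moved. So nothing is moved, and $h$ fixes all half-edges.
\end{proof}

\subsection*{Statement (3)}
Table~\ref{tb:generic} follows from (2), because generic maps are simple. Let $h\in\Spr$. It fixes every critical point, since the critical values are distinct, and it preserves every boundary circle. At a saddle, $h$ permutes the half-edges by a symmetry of the cross $xy=0$ that respects the sign of $xy$. These symmetries form the group $\Z_2\oplus\Z_2$. So $G$ is a direct sum of copies of $\Z_2$.

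For orientable $M$ it remains, by Lemma~\ref{lm:lef}, to show that $h$ preserves every cylinder $C$. This is clear if $C$ ends at an extremum or at a boundary circle. Let $C$ be internal, with level circle $\gamma$, and suppose that $h(C)\neq C$. Since $h$ preserves each component of $K$, there is a loop that goes up through $C$, goes down through $h(C)$, and otherwise stays in $K$. Its intersection numbers with $\gamma$ and $h(\gamma)$, both co-oriented by $df$, are $+1$ and $-1$. But these co-oriented curves define the same class in $H^1(M;\Z)$, as $h$ is homotopic to the identity. This is a contradiction. \qed

\begin{exmp}\label{ex:nonor}
Every non-orientable $M$ contains a M\"obius band
\[
B=\R\times[-1,1]\big/(x,y)\sim(x+1,-y).
\]
Let $g$ be a positive $1$-periodic Morse function on $\R$ with two minima and two maxima per period and four distinct critical values. Let $\lambda,\mu:[-1,1]\to I$ be smooth even functions such that $\lambda=1$ near $0$, $\lambda=0$ for $|y|\geq\frac12$, $\mu=1$ for $|y|\leq\frac12$, and $\mu=0$ near $\pm1$. For small $\varepsilon>0$, the function
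\[
f(x,y)=y^2+\varepsilon\lambda(y)g(x)
\]
has exactly four critical points in $B$: two minima and two saddles, all on $y=0$. Extend it to a generic Morse function on $M$.

Extend the isotopy $\sigma_t(x,y)=(x+t\mu(y),y)$ by the identity outside $B$. Then $\sigma=\sigma_1$ belongs to $\Spr$, and for $|y|\leq\frac12$ it is the reflection $(x,y)\mapsto(x,-y)$. If $c$ lies between the two saddle values, then $B\cap\{f\leq c\}$ is a disk. Its boundary lies in the internal cylinder between the two saddles, and the twist $\tau$ of this cylinder belongs to $\Spr$. The map $\sigma$ preserves the cylinder and reverses its orientation. So, by Proposition~\ref{pr:twist} and its proof,
\[
\sigma\tau\sigma^{-1}=\tau^{-1}\neq\tau\quad\text{in }\pi_0\Spr .
\]
As $\pi_0\Spr$ is a quotient of $\pi_1\Of$, the latter group is not abelian.

The map $\sigma$ acts trivially on the Kronrod--Reeb graph and is isotopic to $\id_M$, yet it reverses a level circle. This possibility is overlooked in \cite[\S8]{M06}. For a general description of $\pi_1\Of$ on the M\"obius band, see \cite{KM}.
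\end{exmp}

\section{Proof of Theorems~\ref{th:stab} and~\ref{th:nosaddle} for maps without saddles}\label{s:nosaddle}

\subsection*{Normal forms}
If $c_1=0$, then $K=\varnothing$. So $N$ is a circle bundle over a connected one-dimensional manifold $J$, and $f$ induces an immersion $J\to P$. Recall that $\D(S^1)$ deforms onto $O(2)$. If $J$ is an interval, then each of its ends corresponds to an extremum or a boundary circle, and the bundle has a trivialization that agrees with polar coordinates of Morse charts near the extrema. This gives the types (A)--(C). If $J$ is a circle, then $J\to P$ is a covering, and the monodromy can be taken to be the identity or a reflection. This gives (D) and (E).

In each case $\tN$ has coordinates $(s,t)$, where $s$ is a lift of $f_0$ and $t\in\R$ is the angle, of period $1$, along the level circles. A constant multiple of the standard area gives $F=\partial/\partial t$. (On $S^2$, the charts required in Section~\ref{s:cover} are the rescaled equal-area charts at the poles.) In case (E) the deck group is generated by $(s,t)\mapsto(s,t+1)$ and $(s,t)\mapsto(s+1,-t)$.

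\subsection*{The stabilizer}
Lifting an isotopy shows that every $h\in\Sid$ has an admissible lift. By Proposition~\ref{pr:shift} and Lemma~\ref{lm:jac}, $\Sid$ consists exactly of the maps covered by
\[
(s,t)\mapsto(s,\,t+\alpha(s,t)),\qquad\alpha\in\A .
\]
Here $h$ determines $\alpha$ up to an integer constant. The lifts of this form can be chosen to vary continuously as $h$ varies locally.

In cases (A)--(D), $M$ is oriented and $\A$ is invariant under adding constants. So Proposition~\ref{pr:shift} gives, for any $x_0\in M$, homeomorphisms
\[
\Sid\cong\A/\Z\cong(\R/\Z)\times\{\alpha\in\A\mid\alpha(x_0)=0\}.
\]
The last factor is convex, so $\Sid$ deforms onto the circle of rotations $t\mapsto t+\mathrm{const}$.

In case (E), the relation $\alpha(1,0)=-\alpha(0,0)$ fixes the integer. Hence $\Sid\cong\A$ is contractible. This completes the proof of Theorem~\ref{th:stab}. \qed

\subsection*{The orbits}
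Put $\Spr=\St\cap\Did(M)$ as before, and $L_f=L\cap\St$. We claim that $\Spr=L_f\cdot\Sid$.

Any $h\in\Spr$ has a lift $\tH$ commuting with deck transformations. In cases (C)--(E) we get it by lifting an isotopy. In cases (A) and (B), $h$ fixes the extrema and preserves orientation, so it acts trivially on $\pi_1N=\Z$ and any lift will do. We have $s\circ\tH=s+a$ for a constant $a$. In cases (A)--(C), $a=0$ because $s$ is bounded. In cases (D) and (E), the translation $s\mapsto s+a$ belongs to $L_f$, and composing with its inverse we may assume that $a=0$. Now $\tH$ preserves each line $s=\mathrm{const}$ and commutes with $t\mapsto t+1$. So it is admissible, which proves the claim.

The group $L_f\cap\Sid$ is the circle of rotations in cases (A)--(D). In case (E) it is trivial, since the only other element of $L$ preserving every level circle reverses these circles. Therefore the inclusion $L_f\subset\Spr$ is a homotopy equivalence. Comparing the bundles $L\to L/L_f$ and $\Did(M)\to\Of$, we get $\Of\simeq L/L_f$. This is $S^2$ in case (A), a point in cases (B) and (C), and a circle in cases (D) and (E).

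In cases (C)--(E) we have $\Sg=\varnothing$, so $\Ofs=\Of$. In cases (A) and (B), the fibre of $\Did(M,\Sg)\to\Ofs$ is $\Spr=\Sid$. Its inclusion into the total space is a homotopy equivalence by Lemma~\ref{lm:marked}, so $\Ofs$ is contractible. \qed

\section{Appendix. Local sections of the action}

\begin{proof}[Proof of Theorem~\ref{th:fib}]
We construct a neighborhood $\mathcal U$ of $f$ in $\Orb(f)$ and a continuous map $\theta:\mathcal U\to\D(M)$ such that $g\circ\theta(g)=f$, and such that $\theta(g)\in\D(M,\Sg)$ whenever $\Sigma_g=\Sg$.

By the implicit function theorem, a map $g$ close to $f$ has exactly one critical point $z(g)$ near each $z\in\Sg$, and $z(g)$ is continuous in $g$. Define a diffeomorphism $u_g$ by $x\mapsto x+\nu(x)(z(g)-z)$ in the chart at each $z$, and by the identity elsewhere. Here $\nu$ is a fixed bump function with $\nu(z)=1$. Note that $u_g=\id_M$ if $\Sigma_g=\Sg$.

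Write $g\circ u_g=f+w$ with a small function $w:M\to\R$. Then $dw=0$ on $\Sg$. The critical values and the boundary values of all $g\in\Orb(f)$ form one and the same finite set. So for $g$ close to $f$ we also have $w=0$ on $\Sg\cup\partial M$.

Put $f_t=f+tw$ for $t\in I$. We look for a vector field $Y_t$, vanishing on $\Sg\cup\partial M$, such that
\begin{equation}\label{eq:moser}
df_t(Y_t)=-w .
\end{equation}
Away from $\Sg$ take $Y_t=-w\,\nabla f_t/|\nabla f_t|^2$ for a fixed metric. In a chart centered at a critical point we have
\begin{align*}
\nabla f_t(x)&=H_t(x)\,x, & H_t(x)&=\int_0^1\operatorname{Hess}f_t(rx)\,dr,\\
w(x)&=\langle x,b(x)\rangle, & b(x)&=\int_0^1\nabla w(rx)\,dr .
\end{align*}
The symmetric matrix $H_t(x)$ is invertible on a fixed small disk for all $g$ close to $f$. On this disk $Y_t=-H_t^{-1}b$ solves \eqref{eq:moser}, and it vanishes at $0$. Glue these solutions by a fixed partition of unity.

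Let $\varphi_t$ be the isotopy generated by $Y_t$. It fixes $\Sg$ and depends continuously on $g$. By \eqref{eq:moser}, $f_t\circ\varphi_t$ does not depend on $t$. So $\theta(g)=u_g\circ\varphi_1$ has the required properties.

Now $(g,h)\mapsto\theta(g)\circ h$ is an $\St$-equivariant homeomorphism of $\mathcal U\times\St$ onto the preimage of $\mathcal U$ in $\D(M)$. Its translates give local triviality everywhere. It also exhibits $\mathcal U$ and $\St$ as retracts of an open subset of $\D(M)$. Hence $\St$ and $\Orb(f)$ are ANRs. The restriction of $\theta$ to $\mathcal U\cap\Orb(f,\Sg)$ does the same for $\D(M,\Sg)$.
\end{proof}

\end{document}
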